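\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pl}{\mathbb{P}^1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{1,1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{Uniformization of Deligne-Mumford curves over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

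\begin{abstract}
We classify the smooth proper Deligne-Mumford curves over $\Spec\Z$, with no tameness assumption. All of them are spherical. The simply connected ones are the projective line, $288$ twisted forms of the moduli stack $\Mb$, and the rigidifications of these forms. Exactly $295$ curves have trivial generic stabilizer. We deduce that every hyperbolic open Deligne-Mumford curve with good reduction everywhere is modular. This extends the theorem of Fontaine and Abrashkin from curves to stacks.
\end{abstract}

\maketitle

\section{Introduction}

This paper carries the uniformization of Deligne-Mumford curves from the complex numbers to the integers.

Over $\C$ the picture is due to Behrend and Noohi \cite{BN}. A smooth Deligne-Mumford curve is covered by the upper half-plane, the plane, or a weighted projective line $\PP(m,n)$. It is called \emph{hyperbolic}, \emph{Euclidean} or \emph{spherical} accordingly. Over $\Z$, the case of schemes was a question of Shafarevich \cite{Sh}, settled by Fontaine \cite{Fo} and Abrashkin \cite{Ab}: the only connected smooth proper curve is $\Pl_\Z$.

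For stacks, that theorem determines the coarse space but not the stacky points. A point of order $e$ need not cause bad reduction at a prime dividing $e$, because it can merge with other points into one point with a wild stabilizer. This is what $j=0$ and $j=1728$ do in the moduli stack $\Mb$ of stable elliptic curves. A finite cover of the generic fiber may have bad reduction at such primes, so one cannot apply the theorem to a cover. Nor does any single prime give an obstruction: a hyperelliptic curve with good reduction at $p$, divided by its involution, is a hyperbolic stack which is smooth over $\Z_{(p)}$. Finally, if non-reduced stabilizers are allowed, the root stacks of $\Pl_\Z$ along $0,1,\infty$ are smooth and proper and realize every triangle group.

It turns out that $\Mb$ is essentially the only new Deligne-Mumford example, but that it has twisted forms. For an integer $c$ prime to $6$ we construct a stack $\E_c$ which is isomorphic to $\Mb$ Zariski locally on $\Spec\Z$, and whose two stacky sections are $(0:1)$ and $(1728:c)$. It depends only on the class of $c$ in $(\Z/1728)^*/\{\pm1\}$, a group of order $288$, and $\E_1=\Mb$. Let $\R_c$ be the stack obtained from $\E_c$ by removing the generic stabilizer $\Z/2$.

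From now on, a \emph{curve} is a connected Deligne-Mumford stack which is smooth and proper of relative dimension one over $\Z$.

\begin{thm}\label{T:main}
Up to isomorphism there are exactly $577$ simply connected curves, namely
$$\Pl_\Z,\qquad \R_c,\qquad \E_c\qquad\quad \big(c\in(\Z/1728)^*/\{\pm1\}\big).$$
Every curve has a finite \'etale cover by one of them. In particular, no curve is hyperbolic or Euclidean, and the universal cover of the complex fiber is $\PP(1,1)$, $\PP(2,3)$ or $\PP(4,6)$.
\end{thm}

The main step is the case of \emph{orbifolds}, that is, curves with trivial generic stabilizer.

\begin{thm}\label{T:orb}
There are exactly $295$ orbifolds. They are the $288$ stacks $\R_c$ and the quotients $[\Pl_\Z/G]$, where $G$ runs through the seven conjugacy classes of finite subgroups of $\PGL_2(\Z)$.
\end{thm}

The remaining curves are described by group theory. Given a finite group $H$ and a central element $a$ with $a^2=1$, let $\E_c(H,a)$ be the gerbe over $\R_c$ induced from $\E_c$ by the homomorphism $\Z/2\to H$, $1\mapsto a$.

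\begin{thm}\label{T:all}
Every curve belongs to exactly one of the following families.
\begin{itemize}
\item[$\mathbf{i.}$] The quotients $[\Pl_\Z/\Gamma]$, for a finite group $\Gamma$ and a homomorphism $\rho\colon\Gamma\to\PGL_2(\Z)$. The curve determines $(\Gamma,\rho)$ up to isomorphism of $\Gamma$ and conjugation of $\rho$.
\item[$\mathbf{ii.}$] The gerbes $\E_c(H,a)$. The curve determines $\pm c$ modulo $1728$ and the isomorphism class of $(H,a)$.
\end{itemize}
\end{thm}

Hyperbolic curves appear once punctures are allowed, and all of them are modular. We also obtain a characterization of $\Mb$ which does not mention elliptic curves.

\begin{thm}\label{T:open}
\begin{itemize}
\item[$\mathbf{i.}$] Let $\X$ be a curve and $D\subset\X$ a closed substack which is \'etale over $\Z$. If $(\X-D)_\C$ is hyperbolic, then $\X-D$ has a finite \'etale cover by $\M_{0,4}$, by $\M_{1,1}$, or by the rigidification of $\M_{1,1}$.
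\item[$\mathbf{ii.}$] The stack $\Mb$ is the only simply connected curve which has non-trivial generic stabilizer and contains a non-empty closed substack \'etale over $\Z$.
\end{itemize}
\end{thm}

The proofs use the Fontaine-Abrashkin theorem once, to identify the coarse space. After that, the main tool is a bound on the different of the field generated by a fixed point of an automorphism of the $p$-adic disc. It leaves only stacky points of order $2$ and $3$, defined over $\Q$, $\Q(i)$ or $\Q(\sqrt{-3})$, and it fixes the $2$-adic and $3$-adic distances between them. The number $1728=2^6\cdot3^3$ comes out of this computation. What remains is a small Diophantine problem and a computation of gerbes.

The plan of treating orbifolds first and then gerbes over the simply connected ones is taken from \cite{BN}. Fixed points of automorphisms of the $p$-adic disc have been studied in connection with the lifting problem, notably by Green and Matignon \cite{GM}; see also \cite{BM}. We prove the local statements we need directly. Wild stacky curves over a field, including the fibers of $\Mb$ at $2$ and $3$, are treated in \cite{Ko,KZ}. For recent work on smooth proper schemes and stacks over $\Z$, see \cite{Sc,BMP,Pa}. I know of no earlier classification of Deligne-Mumford curves over $\Z$.

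Section \ref{S:NT} sets up notation. Section \ref{S:facts} contains the local lemmas and the construction of $\E_c$. Orbifolds are classified in Section \ref{S:orb}, gerbes in Section \ref{S:gerbes}, and all curves in Section \ref{S:general}.

\section{Notations and terminology}\label{S:NT}

A \emph{cover} is a representable finite \'etale morphism. A curve is \emph{simply connected} if each connected cover of it is an isomorphism. An orbifold is \emph{effective} if the generic point of each of its fibers over $\Spec\Z$ has trivial stabilizer. For example, $[\Pl_\Z/\langle x\mapsto -x\rangle]$ is not effective, because $-x=x$ in characteristic $2$. We write $C_n$ for a cyclic group of order $n$.

When a prime $p$ is given, we put $k=\overline{\F}_p$, $W=W(k)$ and $K=W[1/p]$, and we fix an embedding $\overline\Q\subset\overline K$. The valuation $v$ on $\overline K$ has $v(p)=1$. For a finite extension $L/K$, the valuation of the different is denoted by $\delta(L)$. Since $k$ is algebraically closed, $\delta(L)=0$ only for $L=K$.

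The \emph{distance} between points $(a:b)$ and $(a':b')$ of $\Pl(\overline K)$, written in primitive coordinates, is $v(ab'-a'b)$. It is positive exactly when the two points have the same reduction. For $P,Q\in\Pl(\Q)$ in coprime integer coordinates we put $[P,Q]=|ab'-a'b|$.

Cohomology is \'etale. We use proper base change for stacks \cite{Ol}. Smooth morphisms are locally acyclic, so it has the following consequence. If $f\colon\X\to\Spec\Z$ is a curve and $M$ is a finite abelian $\ell$-group, then the specialization maps of $R^if_*M$ are isomorphisms over $\Z[1/\ell]$.

\section{Some useful facts}\label{S:facts}

\subsection{Stacky discs over the Witt vectors}

Let $A=W[[t]]$, and let $G$ be a finite group of $W$-algebra automorphisms of $A$. It acts on the disc $\Delta=\{a\in\overline K: v(a)>0\}$, commuting with $\Gal(\overline K/K)$. The distance $v(a-a')$ does not depend on the coordinate $t$. If $|G|$ is prime to $p$, averaging gives a coordinate in which the action is linear.

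\begin{lem}\label{L:quot}
Put $x=\prod_{g\in G}g(t)$. Then $A^G=W[[x]]$, and for $a,a'\in\Delta$,
\begin{equation}\label{E:dist}
v\big(x(a)-x(a')\big)=\sum_{g\in G}v(a-ga').
\end{equation}
\end{lem}

\begin{proof}
Modulo $p$ the series $x$ has order $|G|$. By Weierstrass division, $A$ is free over $W[[x]]$ with basis $1,t,\dots,t^{|G|-1}$. Comparing degrees and using normality, we get $A^G=W[[x]]$ and $A=W[[x]][T]/\prod_g(T-g(t))$. Specializing $x$ to $x(a')$ shows that $x(t)-x(a')$ is a unit times $\prod_g(t-ga')$.
\end{proof}

For $g\in G$ put $D_g=g(t)-t$. Its zeros in $\Delta$ form the fixed set $\Fix(g)$. We call $g$ \emph{vertical} if $D_g\in pA$. The vertical elements form a normal subgroup $G_0$, the kernel of the action on $k[[t]]$.

\begin{lem}\label{L:vert}
If $p$ is odd, then $G_0=1$. If $p=2$, then $|G_0|\le2$, and a non-trivial $z\in G_0$ has $D_z=2E$ with $E'\equiv1\pmod 2$.
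\end{lem}

\begin{proof}
We begin with Minkowski's argument for matrices. Let $g\in G_0$ have prime order $\ell$. As a linear operator, $g=1+p^rN$ with $r\ge1$ and $N\not\equiv0\pmod p$. Expanding $g^\ell=1$ modulo $p^{r+1}$ gives $\ell=p$. If $p$ is odd or $r\ge2$, then $g^p\equiv1+p^{r+1}N\pmod{p^{r+2}}$, which is impossible. So $p=2$ and $r=1$.

Hence $g\mapsto(g-1)/2\bmod2$ is an injective homomorphism from $G_0$ to the derivations of $k[[t]]$. It sends $z$ to $E\,d/dt$, where $D_z=2E$. For $z\neq1$, the relation $z^2=1$ gives $N^2=-N$. So $EE'\equiv E$, and therefore $E'\equiv1\pmod2$. This condition cannot hold for two series and also for their sum, so $|G_0|\le2$.
\end{proof}

\begin{lem}\label{L:fix}
Every non-vertical element has a fixed point. The stabilizer of a point of $\Delta$ is cyclic. Let $g\neq1$ have order $e$ and fix $a\in\Delta$, and put $\zeta=g(t)'(a)$. Then $\zeta\in K(a)$ is a primitive $e$-th root of unity, and the following hold.
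\begin{itemize}
\item[$\mathbf{i.}$] $\delta(K(a))\le v(\zeta-1)$.
\item[$\mathbf{ii.}$] If $p\nmid e$, then $K(a)=K$. If $p\mid e$, then either $p=e=3$, or $p=2$ and $4\nmid e$.
\item[$\mathbf{iii.}$] If $g$ is not vertical, then
\begin{equation}\label{E:sum}
\sum_{a'\in\Fix(g),\ a'\neq a}v(a-a')=v(\zeta-1).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
In characteristic zero, the stabilizer of $a$ acts faithfully on the tangent line at $a$. So it is cyclic and $\zeta$ has order $e$. Since $D_g'(a)=\zeta-1\neq0$, all zeros of $D_g$ are simple.

For any $g\ne1$ write $D_g=p^ruP$, with $u$ a unit and $P$ a Weierstrass polynomial. If $g$ is not vertical, then $r=0$, and $\deg P\ge1$ because $D_g(0)\in pW$. This gives a fixed point, and differentiating at $a$ gives \eqref{E:sum}. In every case the minimal polynomial $f$ of $a$ over $K$ divides $P$. Hence
$$\delta(K(a))\le v(f'(a))\le v(D_g'(a))=v(\zeta-1).$$

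If $p\nmid e$, the right side is $0$. Now let $e=p^sn$ with $s\ge1$ and $p\nmid n$. Then
$$s-\frac1{p-1}=\delta(K(\zeta))\le\delta(K(a))\le v(\zeta-1).$$
The last term is $0$ if $n>1$, and is $1/(p^{s-1}(p-1))$ if $n=1$. This proves ($\mathbf{ii}$).
\end{proof}

Every term of \eqref{E:sum} is positive. We will use this repeatedly to bound the number of fixed points.

\begin{lem}\label{L:klein}
Let $p=2$, and let $G$ be elementary abelian of order $2^r\geq4$.
\begin{itemize}
\item[$\mathbf{i.}$] We have $|G|=4$. If $\sigma$ is a non-vertical element for which the Weierstrass degree of $D_\sigma$ is minimal, then $\sigma$ has exactly two fixed points.
\item[$\mathbf{ii.}$] Let $\sigma\neq\tau$ be non-vertical elements, each with exactly two fixed points. Then the two points of $\Fix(\sigma)$ are at distance $1$ and form one $G$-orbit. The images of $\Fix(\sigma)$ and $\Fix(\tau)$ in the quotient disc are two points at distance $2$.
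\end{itemize}
\end{lem}

\begin{proof}
Stabilizers are cyclic, so $G/\langle\sigma\rangle$ acts freely on $\Fix(\sigma)$ for every $\sigma\neq1$.

For ($\mathbf{i}$), non-vertical elements exist by Lemma \ref{L:vert}. Take $a\in\Fix(\sigma)$ and $\tau\notin\langle\sigma\rangle$. By minimality, $D_\tau$ lies in the ideal $(2,D_\sigma)$. So $v(\tau a-a)=v(D_\tau(a))\ge1$. The right side of \eqref{E:sum} is $1$, hence $\Fix(\sigma)=\{a,\tau a\}$. By freeness, $|G|=4$.

In ($\mathbf{ii}$), freeness gives $\Fix(\sigma)=\{a,\tau a\}$ and $\Fix(\tau)=\{a',\sigma a'\}$, and \eqref{E:sum} gives $v(a-\tau a)=1$. The series $D_\tau$ is a unit times $(t-a')(t-\sigma a')$. By \eqref{E:dist},
$$v\big(x(a)-x(a')\big)=2v(a-a')+2v(a-\sigma a')=2v(D_\tau(a))=2.\qedhere$$
\end{proof}

\subsection{The coarse space and the stacky points}

\begin{prop}\label{P:coarse}
Every curve $\X$ is an \'etale gerbe, with finite stabilizer $H$, over a canonically associated orbifold $\Y$. Their common coarse space is $\Pl_\Z$. For $y\in\Pl(k)$, the restriction of $\Y$ to the completed strict local ring at $y$ is $[\Spec W[[t]]/G_y]$, where the stabilizer $G_y$ acts faithfully.
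\end{prop}

\begin{proof}
\'Etale locally on the coarse space $Y$, we have $\X=[U/G]$ with $U$ smooth and connected and $G$ finite. The kernels of these actions form a finite \'etale normal subgroup of the inertia, and $\Y$ is the rigidification along it \cite[Appendix A]{AOV}. Completing gives the stated local description.

By Lemma \ref{L:quot}, $Y$ is smooth over $\Z$, and it is proper. Its Stein factorization is finite \'etale over $\Z$, so its fibers are geometrically connected by Minkowski's theorem. The Jacobian of $Y_\Q$ has good reduction everywhere. By Fontaine and Abrashkin \cite{Fo,Ab}, every abelian variety over $\Q$ with this property is zero. Thus $Y$ has genus $0$. Since $\operatorname{Br}(\Z)=0$ and vector bundles on $\Spec\Z$ are trivial, $Y\cong\Pl_\Z$.
\end{proof}

\begin{cor}\label{C:cover}
If $\X_\C$ is simply connected, so is $\X$. If $\pi_1(\X_\C)$ is finite, then $\X$ has a simply connected cover.
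\end{cor}

\begin{proof}
A connected cover of $\X$ is a curve, so its complex fiber is connected. Its degree is therefore at most $|\pi_1(\X_\C)|$.
\end{proof}

For an orbifold $\Y$, let $B\subset\Pl(\overline\Q)$ be the finite, Galois stable set of points with non-trivial stabilizer. An \emph{$e$-point} is a point of $B$ whose stabilizer has order $e$. The \emph{cluster} $B_y$ is the set of points of $B$ which reduce to $y\in\Pl(k)$. It is the image of the set of points of $\Delta$ with non-trivial stabilizer in $G_y$, and distances in it can be computed by \eqref{E:dist}.

The vertical subgroup of $G_y$ is the generic stabilizer of the irreducible stack $\Y_k$. So its order does not depend on $y$. By Lemma \ref{L:vert}, effectiveness can fail only at $p=2$.

The next lemma is a standard use of purity; compare \cite{GS}.

\begin{lem}\label{L:unique}
An effective orbifold is determined, as a stack over $\Pl_\Z$, by the set $B$ and the orders of its points.
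\end{lem}

\begin{proof}
Let $\Y$ and $\Y'$ have the same data, with \'etale charts $U$ and $U'$. Let $\mathcal Z$ be the normalization of $\Y\times_{\Pl}\Y'$. It has the normalization $Z$ of $U\times_{\Pl}U'$ as a chart.

The quasi-finite map $Z\to U$ is unramified in codimension one. At horizontal divisors this is Abhyankar's lemma. At vertical divisors it holds because $U'\to\Pl_\Z$ is \'etale there, by effectiveness. By purity, $\mathcal Z\to\Y$ is \'etale. It is also proper and generically an isomorphism. Its relative inertia is then finite \'etale and generically trivial, so it is representable, and hence an isomorphism. By symmetry $\mathcal Z\cong\Y'$.
\end{proof}

\subsection{Twisted forms of $\Mb$}

We recall some standard facts \cite{DR}. The stack $\Mb$ is a curve whose coarse space is the $j$-line. Its stabilizer is $\{\pm1\}$ at the generic point of every fiber. Its orbifold has one $3$-point $(0:1)$ and one $2$-point $(1728:1)$. Over $\Z[1/6]$, the invariants $(c_4,c_6)$ identify $\Mb$ with $\PP(4,6)$, and $w=c_4^3/c_6^2=j/(j-1728)$ is a coordinate on the coarse space.

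Let $c$ be prime to $6$. The two maps
$$(a:b)\mapsto(a:cb),\qquad (a:b)\mapsto\Big(a:b+\frac{c-1}{1728}\,a\Big)$$
are automorphisms of $\Pl$ over $\Z[1/c]$ and $\Z[1/6]$ respectively. Both fix $(0:1)$ and send $(1728:1)$ to $(1728:c)$. Over $\Z[1/6c]$ they therefore differ by a map $w\mapsto uw$ with $u$ a unit. This map lifts to the automorphism $(c_4,c_6)\mapsto(uc_4,uc_6)$ of $\PP(4,6)$.

We define $\E_c$ by gluing $\Mb\otimes\Z[1/c]$ to $\Mb\otimes\Z[1/6]$ along this lift, and we let $\R_c$ be its orbifold. Then $\R_c$ is effective, with $3$-point $(0:1)$ and $2$-point $(1728:c)$. The complex fibers of $\E_c$ and $\R_c$ are $\PP(4,6)$ and $\PP(2,3)$, which are simply connected \cite{BN}. By Corollary \ref{C:cover}, $\E_c$ and $\R_c$ are simply connected.

\section{Uniformization over $\Z$: the case of an orbifold}\label{S:orb}

Throughout this section $\Y$ is an orbifold. We state four propositions, deduce Theorem \ref{T:orb} from them, and then prove them in \ref{SS:proofs}.

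\begin{prop}[orders and fields]\label{P:fields}
Every point of $B$ is a $2$-point or a $3$-point. The field of definition of a $2$-point is $\Q$ or $\Q(i)$. That of a $3$-point is $\Q$ or $\Q(\sqrt{-3})$.
\end{prop}

\begin{prop}[clusters]\label{P:clusters}
Suppose that the vertical subgroup of $G_y$ is trivial. Then either $p\nmid|G_y|$ and $|B_y|\le1$, or we are in one of the following cases.
\begin{center}
\begin{tabular}{c|c|c|l|c}
 & $p$ & $G_y$ & $B_y$ & distance\\ \hline
$\mathbf{a}$ & $3$ & $C_3$ & two $3$-points, conjugate over $K$ & $3/2$\\
$\mathbf{b}$ & $3$ & $S_3$ & a $2$-point and a $3$-point & $3$\\
$\mathbf{c}$ & $2$ & $C_2$ & two $2$-points & $2$\\
$\mathbf{d}$ & $2$ & $A_4$ & a $2$-point and a $3$-point & $6$
\end{tabular}
\end{center}
\end{prop}

\begin{prop}[effective orbifolds]\label{P:eff}
Suppose that $\Y$ is effective. Up to $\PGL_2(\Z)$, the set $B$ is one of the following.
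\begin{itemize}
\item[$\mathbf{i.}$] The empty set.
\item[$\mathbf{ii.}$] Two $2$-points, the roots of $X(X-4Y)$ or of $X^2+4Y^2$.
\item[$\mathbf{iii.}$] Two $3$-points, the roots of $X^2+XY+7Y^2$.
\item[$\mathbf{iv.}$] The $2$-points $(0:1)$, $(4:1)$ and the $3$-point $(1:7)$.
\item[$\mathbf{v.}$] The $3$-point $(0:1)$ and the $2$-point $(1728:c)$, for a unique class $c$ in $(\Z/1728)^*/\{\pm1\}$.
\end{itemize}
\end{prop}

\begin{prop}[non-effective orbifolds]\label{P:noneff}
Suppose that $\Y$ is not effective. Then $B$ consists of at most three $2$-points, and $\Y$ has a connected double cover.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:orb}]
The group $\PGL_2(\Z)$ is the amalgam of $V=\langle -x,1/x\rangle$ and $S_3=\langle1-x,1/x\rangle$ over $\langle1/x\rangle$. So its finite subgroups are conjugate to
$$1,\quad\langle1/x\rangle,\quad\langle-1/x\rangle,\quad C_3,\quad S_3,\quad\langle-x\rangle,\quad V.$$
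The three groups of order $2$ are not conjugate: only $-x$ is trivial modulo $2$, and only $-1/x$ has irrational fixed points. Since $\Pl_\Z$ is simply connected, the seven quotients are pairwise non-isomorphic.

The first five groups act faithfully modulo $2$, so their quotients are effective. Looking at the orders and fields of their stacky points, we see that they realize the five configurations in ($\mathbf{i}$)--($\mathbf{iv}$) of Proposition \ref{P:eff}. The stacks $\R_c$ realize the $288$ configurations in ($\mathbf{v}$). By Lemma \ref{L:unique}, these are all the effective orbifolds.

Suppose that $\Y$ is not effective. By Proposition \ref{P:noneff}, $\Y_\C$ is a sphere with at most three points of order $2$, so its fundamental group is finite. Let $\widetilde\Y$ be a simply connected cover of $\Y$. It is an orbifold without $3$-points, and it is effective by Proposition \ref{P:noneff}. From the list just obtained, $\widetilde\Y\cong\Pl_\Z$. Hence $\Y=[\Pl_\Z/G]$ for a finite subgroup $G$ of $\PGL_2(\Z)$.
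\end{proof}

\subsection{Proofs}\label{SS:proofs}

\begin{proof}[Proof of Proposition \ref{P:fields}]
Let $b$ be an $e$-point. For each prime $p$, it is the image of a point $a\in\Delta$ which is fixed by an element of order $e$ of some $G_y$. Applying Lemma \ref{L:fix}.$\mathbf{ii}$ at the primes dividing $e$ gives $e\in\{2,3\}$.

Let $L=\Q(b)$ have degree $n$. We have $K(b)\subseteq K(a)$, and the same holds for every conjugate of $b$. By Lemma \ref{L:fix}, $L$ is unramified away from $e$. At every prime above $e$, its different has valuation at most $1$ if $e=2$, and at most $1/2$ if $e=3$. So $|d_L|\le2^n$ or $|d_L|\le3^{n/2}$ respectively.

Minkowski's lower bound $(\pi/4)^n(n^n/n!)^2$ exceeds $9$ for $n=3$, and it grows by a factor of at least $\pi$ at each step. So $n\le2$. A quadratic $L$ must have $d_L=-4$ if $e=2$, and $d_L=-3$ if $e=3$.
\end{proof}

Non-vertical elements have fixed points. So from now on we know that
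\begin{equation}\label{E:orders}
\text{every non-vertical element of $G_y$ has order $2$ or $3$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:clusters}]
The group $G=G_y$ acts faithfully on $k[[t]]$. So it has a normal Sylow $p$-subgroup $P$ with cyclic quotient, and $|G/P|\le3$ by \eqref{E:orders}. If $P=1$, the action is linearizable and $|B_y|\le1$. Assume $P\neq1$, so that $p\in\{2,3\}$.

\medskip\noindent\emph{Case A: $p=3$.} Let $\sigma\ne1$ be central in $P$, and let $a\in\Fix(\sigma)$. The field $K(a)$ contains $K(\zeta_3)$, and $\delta(K(a))\le1/2=\delta(K(\zeta_3))$. So $K(a)=K(\zeta_3)$. The conjugate $\bar a$ is also fixed by $\sigma$, and $v(a-\bar a)\ge\delta(K(a))=1/2$. By \eqref{E:sum}, $\Fix(\sigma)=\{a,\bar a\}$ and $v(a-\bar a)=1/2$.

The $3$-group $P$ permutes these two points, so it fixes $a$. It is therefore cyclic, and $P=C_3$. By \eqref{E:dist}, the images of $a$ and $\bar a$ in the disc of $A^P$ are at distance $3/2$. If $G=P$, this is case ($\mathbf{a}$).

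Otherwise $G=S_3$, by \eqref{E:orders}. Write $A^P=W[[s]]$ with $G/P$ acting by $s\mapsto-s$. The stabilizer of $a$ is cyclic, hence equal to $P$. So $G/P$ exchanges the images of $a$ and $\bar a$. They are thus $\pm\gamma$ with $v(\gamma)=3/2$. The fixed points of involutions map to $s=0$. In the coordinate $s^2$ on $A^G$, the cluster is $\{0,\gamma^2\}$. This is case ($\mathbf{b}$).

\medskip\noindent\emph{Case B: $p=2$ and $G=P$.} By \eqref{E:orders}, $G$ is elementary abelian. By Lemma \ref{L:klein}, it has order $2$ or $4$.

Let $N\subset G$ have index $2$. We claim that the double cover $\Spec A^N\to\Spec A^G$ has exactly two branch points in the quotient disc, and that they are at distance $2$. By Lemma \ref{L:quot} and a comparison of degrees, the fraction field of $A^N/2A^N$ is $k((t))^N$. So the involution $\rho$ of $A^N$ is not vertical. A fixed point $a$ of $\rho$ is the only point above its image, and this image is a $2$-point. By Proposition \ref{P:fields}, $K(a)$ is $K$ or $K(i)$.

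If some fixed point $a$ generates $K(i)$, then its conjugate satisfies $v(a-\bar a)\ge\delta(K(i))=1$. If all fixed points are $K$-rational, then all distances between them are at least $1$. In either case \eqref{E:sum} shows that $\rho$ has exactly two fixed points, at distance $1$. The claim follows from \eqref{E:dist}.

If $|G|=2$, we obtain case ($\mathbf{c}$). Suppose $|G|=4$. The images of the fixed sets of the three involutions are non-empty, disjoint, and stable under $\Gal(\overline K/K)$. The union of any two of them is the branch set for the subgroup $N$ generated by the third involution. By the claim, each image is a single point, and the three points are pairwise at distance $2$. They are $K$-rational, hence rational, since $i\notin K$. So they agree in $\Pl(\Z/4)$ and are distinct in $\Pl(\Z/8)$. This is impossible, because a point of $\Pl(\Z/4)$ has only two lifts to $\Pl(\Z/8)$.

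\medskip\noindent\emph{Case C: $p=2$ and $|G/P|=3$.} Again $P$ is elementary abelian of order $2$ or $4$. There is no element of order $6$, so $G=A_4$. The three involutions are conjugate. By Lemma \ref{L:klein}, their fixed sets map to three points of the disc of $A^P$, pairwise at distance $2$.

Write $A^P=W[[s]]$ with $G/P$ acting by $s\mapsto\zeta_3s$. The three points are $\gamma,\zeta_3\gamma,\zeta_3^2\gamma$. Since $\zeta_3-1$ is a unit, $v(\gamma)=2$. The fixed points of elements of order $3$ map to $s=0$. In the coordinate $s^3$ on $A^G$, the cluster is $\{0,\gamma^3\}$. This is case ($\mathbf{d}$).
\end{proof}

The next lemma serves for both remaining propositions.

\begin{lem}\label{L:four}
Let $S\subset\Pl(\Q)$. Suppose that for all distinct $P,Q\in S$ we have $[P,Q]=2^\alpha3^\beta$ with $\alpha\in\{0,2,6\}$ and $\beta\in\{0,3\}$. Suppose also that for each $P$ there is at most one $Q$ with $\alpha>0$, and at most one with $\beta>0$. Then $|S|\le3$.
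\end{lem}

\begin{proof}
Take four points of $S$. By the Pl\"ucker relation, one of the numbers
$$[P_1,P_2][P_3,P_4],\qquad[P_1,P_3][P_2,P_4],\qquad[P_1,P_4][P_2,P_3]$$
is the sum of the other two. By hypothesis at most one of them is even, and at most one is divisible by $3$. So one of them is $1$, and the other two are consecutive integers. The odd one of these is $1$, $27$ or $729$, and the even one is divisible by $4$ and has no prime factor larger than $3$. But none of $2,26,28,728,730$ has this form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:eff}]
Call two points of the same cluster in characteristic $p$ \emph{$p$-mates}. By Proposition \ref{P:clusters}, a point has at most one $p$-mate, it has none for $p\ge5$, and an $e$-point always has an $e$-mate.

\medskip\noindent\emph{Step 1: rationality of mates.} In cases ($\mathbf{b}$) and ($\mathbf{d}$), each point is the only one of its order in its cluster, so it is $K$-rational.

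In case ($\mathbf{b}$) we have $\sqrt{-3}\notin K$, so the $3$-point is rational. The cluster is then stable under $\Gal(\overline\Q_3/\Q_3)$, so the $2$-point is defined over $\Q_3$. Since $i\notin\Q_3$, it is rational too. In case ($\mathbf{d}$) the same argument applies, using $i\notin K$ and $\sqrt{-3}\notin\Q_2$. In case ($\mathbf{c}$), stability under $\Gal(\overline K/K)$ shows that the two points are either both rational or conjugate. In case ($\mathbf{a}$) they are conjugate.

Therefore every rational point of $B$ has a rational mate, and the only mate of an irrational point is its conjugate.

\medskip\noindent\emph{Step 2: irrational points.} A conjugate pair in $B$ is the zero set of a primitive positive definite binary quadratic form $f$. By the distances in Proposition \ref{P:clusters}, its discriminant $d$ is $-16$ or $-27$. Both discriminants have class number one, so $f$ is equivalent to $X^2+4Y^2$ or $X^2+XY+7Y^2$.

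By Step 1, $f$ takes the value $1$ at each rational point of $B$. These forms represent $1$ only at $\pm(1,0)$. So $B$ has at most one rational point, and hence none, since that point would have no mate.

Suppose that there is a second conjugate pair, with form $f'$ of discriminant $d'$. Then $\operatorname{Res}(f,f')=\pm1$. For $f=(f_0,f_1,f_2)$ and $f'=(f_0',f_1',f_2')$ we have
$$4\operatorname{Res}(f,f')=(f_1f_1'-2f_0f_2'-2f_2f_0')^2-dd'.$$
So one of $256\pm4$, $432\pm4$, $729\pm4$ is a square, which is false. Thus if $B$ contains an irrational point, we are in case ($\mathbf{ii}$) or ($\mathbf{iii}$).

\medskip\noindent\emph{Step 3: rational points.} Now let all points of $B$ be rational, with $n_e$ the number of $e$-points. By Lemma \ref{L:four}, $n_2+n_3\le3$. The $3$-mate of a $3$-point is a $2$-point, so $n_3\le n_2$. Every $2$-point has a $2$-mate. This rules out $n_2=3$ and leaves the following possibilities:
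\begin{itemize}
\item $B$ is empty;
\item $n_2=n_3=1$, and the two points are both $2$-mates and $3$-mates, so their bracket is $2^6\cdot3^3=1728$;
\item $n_2=2$ and $n_3\le1$. The two $2$-points are then $2$-mates, with bracket $4$. If there is a $3$-point, its brackets with them are $1$ and $27$.
\end{itemize}

An ordered pair of points with bracket $N$ can be moved to $(0:1),(N:c)$ with $c$ prime to $N$. The stabilizer of $(0:1)$ changes $c$ to $\pm c+nN$. So such pairs are classified by $(\Z/N)^*/\{\pm1\}$. For $N=1728$ this gives ($\mathbf{v}$). For $N=4$ there is one class, which gives the split form in ($\mathbf{ii}$).

If a $3$-point is present in the last case, order the $2$-points so that its bracket with the first is $1$, and move them to $(0:1),(4:1)$. The $3$-point is then $(1:b)$ with $1-4b=\pm27$. So $b=7$, which gives ($\mathbf{iv}$).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:noneff}]
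Take $p=2$. Each $G_y$ contains a unique vertical involution $z$, which is central. If $g\in G_y$ had order $3$, then $gz$ would contradict \eqref{E:orders}. So $B$ has no $3$-points, and each $G_y$ is elementary abelian, of order $2$ or $4$ by Lemma \ref{L:klein}. Write $D_z=2E$.

If $G_y=\langle z\rangle$, then $E$ has Weierstrass degree at most one, because $E'\equiv1\pmod 2$. So $B_y$ is empty or is a single $K$-rational point.

If $G_y=\langle z,\sigma\rangle$ has order $4$, then $\sigma$ and $\sigma z$ agree modulo $2$. By Lemma \ref{L:klein}.$\mathbf{i}$, each has exactly two fixed points. For $a\in\Fix(\sigma)$, part ($\mathbf{ii}$) of that lemma gives $v(2E(a))=v(za-a)=1$. So $E$ is a unit and $z$ has no fixed point. Hence $B_y$ consists of the images of $\Fix(\sigma)$ and $\Fix(\sigma z)$, which are two $K$-rational points at distance $2$.

Thus all points of $B$ are rational. At odd primes, each cluster has at most one point by Proposition \ref{P:clusters}. Lemma \ref{L:four} now gives $|B|\le3$.

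We construct the double cover first on the fiber at $2$. Let $\pi\colon\Y_k\to\Pl_k$ be the projection. By Artin-Schreier theory, $H^i(\Pl_k,\Z/2)=0$ for $i>0$. Therefore
$$H^1(\Y_k,\Z/2)=H^0(\Pl_k,R^1\pi_*\Z/2).$$
The sheaf on the right has stalks $\Hom(G_y,\Z/2)$, and its generization maps are restriction to $\langle z\rangle$. If all $G_y$ have order $2$, it is the constant sheaf $\Z/2$. Otherwise the characters $G_y\to G_y/\langle z\rangle$, at the points where $|G_y|=4$, define a section with finite support. In both cases we get a non-zero class which is invariant under Frobenius. Since $H^2(\F_2,\Z/2)=0$, this class comes from $\Y_{\F_2}$. By proper base change it lifts to a double cover of $\Y_{\Z_2}$.

This cover is smooth and proper over $\Z_2$, with geometrically connected special fiber. So its generic fiber is geometrically connected. Its function field is then $\Q_2(x)(\sqrt{\lambda h})$, where $\lambda\in\Q_2^*$ and $h\in\Z[x]$ is primitive, squarefree and non-constant. The zeros of $h$ lie in $B$, and so does $\infty$ if $\deg h$ is odd.

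Modulo squares, $\Q_2^*$ is generated by $-1$, $2$ and $5$, and $\Q_2(\sqrt5)$ is unramified. After an unramified twist we may therefore assume that $\lambda\in\{\pm1,\pm2\}$. The normalization of $\Y$ in $\Q(x)(\sqrt{\lambda h})$ is then \'etale over $\Y$ in codimension one. At the fiber over $2$ this holds by construction. At an odd fiber it holds because $\lambda h$ is a unit at the generic point. At horizontal divisors it holds by Abhyankar's lemma. By purity, this normalization is the required cover.
\end{proof}

\section{Interlude: Gerbes over the simply connected orbifolds}\label{S:gerbes}

Over $\C$, the group $H^2(\PP(m,n),M)$ is isomorphic to $M$ for coprime $m,n$ and any finite abelian $M$. This produces all weighted projective lines \cite{BN}. Over $\Z$, a class with coefficients in an $\ell$-group must survive in characteristic $\ell$, and only the $A_4$-point of $\R_c$ can support it.

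\begin{lem}\label{L:Z}
For a finite abelian group $M$ we have $H^2(\Spec\Z,M)=0$.
\end{lem}

\begin{proof}
The localization sequence and local class field theory give an exact sequence
$$H^1(\Q,\Q/\Z)\to\bigoplus_p\Hom(\Z_p^*,\Q/\Z)\to H^2(\Spec\Z,\Q/\Z)\to H^2(\Q,\Q/\Z).$$
The first map is surjective, as Dirichlet characters show. The last group is zero by a theorem of Tate \cite[Theorem 4]{Se}. So $H^2(\Spec\Z,\Q/\Z)=0$. Since $H^1(\Spec\Z,\Q/\Z)=0$ as well, the lemma follows for cyclic $M$, and hence in general.
\end{proof}

\begin{prop}\label{P:H2}
Let $M$ be a finite abelian group. Then $H^2(\Pl_\Z,M)=0$, and pushing forward the class $[\E_c]\in H^2(\R_c,\Z/2)$ gives an isomorphism
$$\Hom(\Z/2,M)\xrightarrow{\ \sim\ }H^2(\R_c,M).$$
\end{prop}

\begin{proof}
We may assume that $M$ is an $\ell$-group. Let $f\colon\Y\to\Spec\Z$ be $\Pl_\Z$ or $\R_c$.

A cover of $\Y$ over a strict localization of $\Z$ is smooth and proper. So it has as many components as its geometric generic fiber. Since $\Y_{\overline\Q}$ is simply connected, $R^1f_*M=0$. By Lemma \ref{L:Z} and the Leray spectral sequence, $H^2(\Y,M)$ injects into $H^0(\Spec\Z,R^2f_*M)$.

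A section of $R^2f_*M$ which vanishes at $\ell$ vanishes at the generic point. It then vanishes on all of $\Spec\Z[1/\ell]$, where the specialization maps are isomorphisms. So restriction gives an injection
$$H^2(\Y,M)\hookrightarrow H^2(\Y_k,M),\qquad k=\overline\F_\ell .$$

Let $\pi\colon\Y_k\to\Pl_k$ be the projection. For $q>0$, the sheaf $R^q\pi_*M$ has stalks $H^q(G_y,M)$, and it has finite support because $\Y$ is effective. Moreover $H^i(\Pl_k,M)=0$ for $i>0$, by Artin-Schreier theory. Hence
$$H^2(\Y_k,M)=\bigoplus_yH^2(G_y,M).$$
This vanishes for $\Y=\Pl_\Z$. For $\Y=\R_c$ we use Proposition \ref{P:clusters}. If $\ell\ge5$, all $G_y$ have order prime to $\ell$, so the sum is zero. If $\ell=3$, it is $H^2(S_3,M)$, which is zero because $H_1(S_3,\Z)=\Z/2$ and $H_2(S_3,\Z)=0$. If $\ell=2$, it is $H^2(A_4,M)$. Since $H_1(A_4,\Z)=\Z/3$ and $H_2(A_4,\Z)=\Z/2$, this group is naturally isomorphic to $\Hom(\Z/2,M)$.

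The class $[\E_c]$ is non-zero, because $\E_c$ is simply connected and $\R_c\times B(\Z/2)$ is not. So it maps to the non-zero element of $H^2(A_4,\Z/2)$. By naturality in $M$, the composite
$$\Hom(\Z/2,M)\to H^2(\R_c,M)\hookrightarrow\Hom(\Z/2,M)$$
is the identity.
\end{proof}

In particular, $\E_c$ is the only non-trivial $\Z/2$-gerbe over $\R_c$. So it depends only on $\pm c$ modulo $1728$.

\begin{cor}\label{C:gerbes}
An \'etale gerbe with finite stabilizer $H$ over $\Pl_\Z$ is isomorphic to $\Pl_\Z\times BH$. Such a gerbe over $\R_c$ is isomorphic to some $\E_c(H,a)$. The latter is covered by $\R_c$ if $a=1$, and by $\E_c$ if $a\neq1$.
\end{cor}

\begin{proof}
The base $\Y$ is simply connected, so the band is trivial. Once the band is trivialized, $H^2(\Y,Z(H))$ acts simply transitively on the classes of gerbes \cite[IV.3.3]{Gi}. So each gerbe is induced from a $Z(H)$-gerbe, and Proposition \ref{P:H2} applies.

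If $a=1$, then $\E_c(H,a)=\R_c\times BH$. If $a\neq1$, the map $\E_c\to\E_c(H,a)$ is, locally on $\R_c$, the map $B\langle a\rangle\to BH$. This is a cover.
\end{proof}

\section{Uniformization over $\Z$: the general case}\label{S:general}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:all}]
Let $\X$ be a curve, with orbifold $\Y$ and generic stabilizer $H$. We apply Theorem \ref{T:orb} to $\Y$.

Suppose that $\Y=[\Pl_\Z/G]$. By Corollary \ref{C:gerbes}, the cover $\X\times_\Y\Pl_\Z$ of $\X$ is $\Pl_\Z\times BH$. So $\X$ is covered by $\Pl_\Z$. This cover is simply connected, hence Galois and unique up to isomorphism. If $\Gamma$ is its group, then $\X=[\Pl_\Z/\Gamma]$. The action gives $\rho\colon\Gamma\to\PGL_2(\Z)$, and $(\Gamma,\rho)$ is unique in the stated sense.

Suppose that $\Y=\R_c$. By Corollary \ref{C:gerbes}, $\X\cong\E_c(H,a)$, and its universal cover is $\R_c$ or $\E_c$. The class of $c$ is determined by $\Y$. The subgroup $\langle a\rangle\subset H$ is determined too, since it is the generic stabilizer of the universal cover.

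This proves Theorem \ref{T:all}, and it shows that every curve is covered by $\Pl_\Z$, $\R_c$ or $\E_c$. These curves are simply connected. They are distinguished by their orbifolds and their generic stabilizers. There are $1+288+288=577$ of them.
\end{proof}

\subsection{Open curves}

\begin{proof}[Proof of Theorem \ref{T:open}]
In ($\mathbf{i}$), we may replace $\X$ by its universal cover. So in both parts $\X$ is simply connected. In ($\mathbf{i}$) the substack $D$ is non-empty, because $\X_\C$ is spherical.

If $\X=\Pl_\Z$, then $D$ is a disjoint union of sections. There are at most three, since $|\Pl(\F_2)|=3$. Hyperbolicity requires three, and $\PGL_2(\Z)$ moves them to $0,1,\infty$. So $\X-D\cong\M_{0,4}$.

Now let $\X$ be $\R_c$ or $\E_c$, and let $D_0$ be a connected component of $D$. It is proper and \'etale over $\Z$. So its coarse space is $\Spec\Z$, and its inertia is finite \'etale. Thus $D_0$ lies over a section $(a:b)$ of $\Pl_\Z$ along which the order of the stabilizer is constant.

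This section is neither $(0:1)$ nor $(1728:c)$, because along these the order jumps at the prime $2$. So the stabilizer in $\R_c$ is trivial along the whole section, which therefore meets neither of those two sections. This means that
$$a=\pm1,\qquad ac-1728b=\pm1 .$$
Hence $c\equiv\pm1\pmod{1728}$, and we may take $c=1$. Then $b=0$, so $D$ is the cusp $j=\infty$. Thus $\X-D$ is $\M_{1,1}$ or its rigidification.

Conversely, the cusp of $\Mb$ is $B(\Z/2)$, which is \'etale over $\Z$. This proves both parts.
\end{proof}

\end{document}
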